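\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\km}{k^M}
\newcommand{\HW}{H\widetilde{\mathbb Z}}
\newcommand{\et}{\eta_{\mathrm{top}}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\title[The coefficients of $L$ over arbitrary fields]{A motivic analogue of the connective $K(1)$-local sphere over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

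\begin{document}

\begin{abstract}
Let $L$ be the fiber of $\psi^3-1$ on the very effective cover $kq$ of Hermitian K-theory. We determine the very effective slice spectral sequence for the $2$-complete homotopy groups of $L$ over every field of characteristic not two. The answer is expressed in terms of motivic cohomology and powers of the fundamental ideal of the Witt ring. The main tool is a formula for the values of higher cohomology operations on fields. We also describe the homotopy of $kq$ in coweights divisible by four, together with its Adams operation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $v_1$-periodic part of the motivic stable stems is modeled by the spectrum
$$L=\fib(\psi^3-1\colon kq\to kq),$$
where $kq$ is the very effective cover of Hermitian K-theory and $\psi^3$ is the Adams operation of Bachmann and Hopkins \cite{BH20}. It is a connective relative of the $KGL/2$-local sphere \cite{BOQ23}. In this paper we compute the $2$-complete coefficients of $L$, up to an explicit filtration, over every field of characteristic not two.

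Earlier computations of these groups concern particular fields. Belmont, Isaksen, and Kong \cite{BIK22} treated $\mathbb C$ and $\R$, and posed the case of an arbitrary field as an open problem. Kong and Quigley \cite{KQ22} treated algebraically closed fields, finite fields, the $q$-adic rationals, and $\Q$. They also expressed the first effective slice differential over any field by Steenrod operations. Over general fields one further knows the first differentials for $kq$ \cite{ARO20,KRO25}, the $\eta$-periodic sphere \cite{BH20}, and the first two Milnor--Witt stems \cite{RSO19,RSO21}. Bachmann, Burklund, and Xu \cite{BBX25} express the completed stable stems of a field containing all $2$-power roots of unity through Milnor--Witt K-theory and the synthetic stems, and they treat a wider class of fields by a more involved formula.

The difficulty for $L$ over a general field is to control the longer differentials. We do this with no assumption on roots of unity, orderings, or cohomological dimension.

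\subsection{Summary of results}

Fix a field $F$ of characteristic not two. Write $K^M_p$ for its Milnor K-theory and $\km_p=K^M_p/2$. Write $I^p$ for the powers of the fundamental ideal, with $I^p=W(F)$ for $p\le0$. Hats denote derived $2$-completion. Let $H^{p,q}(A)$ be the motivic cohomology of $F$ and $\delta$ the integral Bockstein. The mod $2$ reduction of $x\in H^{p,q}(A)$ has the form $\tau^{q-p}\bar x$ with $\bar x\in\km_p$. We write $G[f]$ for the kernel of $f$ on a group $G$.

Let $A_k$ be the cone of $81^k-1$ on $\Z_2$. For $k\ge1$ it is cyclic of order $2^{v(k)+4}$, where $v$ is the $2$-adic valuation. For $k=0$ we have $H^{p-1,q}(A_0)=H^{p-1,q}(\Z_2)\oplus H^{p,q}(\Z_2)$. In this case $\bar x$ is the reduction of the first component and $\delta x$ is the second component.

\begin{defin}\label{Def:M}
Let $s-w=4m\ge0$. For $0\le q\le2m$ put
$$p_q=4q-s,\qquad H_q=H^{p_q,2q-w}(\Z_2),\qquad \widetilde H_q=H_q\times_{\km_{p_q}}\hat I^{p_q}.$$
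For $z\in\km_{p_q-1}$ put $\delta_qz=\delta(\tau^{4m-2q+1}z)\in H_q$. Let $M_{s,w}$ be the quotient of $\bigoplus_q\widetilde H_q$ by the following relations for $q<2m$:
\begin{align*}
(0,\alpha)_q&=(\delta_{q+1}\bar\alpha,\ 2\alpha)_{q+1}&&\text{for $q$ even and }\alpha\in\hat I^{p_q+3},\\
(0,\alpha)_q&=(\delta_{q+1}(\rho^2\bar\alpha),\ 8\alpha)_{q+1}&&\text{for $q$ odd and }\alpha\in\hat I^{p_q+1}.
\end{align*}
Here $\bar\alpha$ is the class of $\alpha$ in $\km_{p_q+3}$, respectively $\km_{p_q+1}$. Define an endomorphism of $M=M_{s,w}$ by
$$\Phi(x,\alpha)_q=\big((9^q-1)x,\ (9^m-1)\alpha\big)_q.$$
Let $M_{\ge4q}$ be generated by the $\widetilde H_{q'}$ with $q'\ge q$. For even $q<2m$ and $i=1,2$, let $M_{\ge4q+i}$ be generated by $M_{\ge4q+4}$ and $(0,\hat I^{p_q+i})_q$. This filters $M$, $\ker\Phi$, and $\coker\Phi$.
\end{defin}

\begin{thmx}\label{MT:L}
Let $F$ be any field of characteristic not two, and put $c=s-w$. The group $\pi^F_{s,w}(L)$ vanishes for $c<-1$. For $c\ge-1$ it has a natural finite filtration with the following graded pieces:
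\begin{enumerate}
\item for each integer $0\le k\le c/4$, the groups listed in Table \ref{Table:L} for the class of $c$ modulo $4$;
\item if $c\equiv0 \pmod 4$, the graded pieces of $\ker(\Phi\colon M_{s,w}\to M_{s,w})$;
\item if $c\equiv3 \pmod 4$, the graded pieces of $\coker(\Phi\colon M_{s+1,w}\to M_{s+1,w})$.
\end{enumerate}
\end{thmx}

\begin{table}[ht]
\caption{Subquotients of $\pi^F_{s,w}(L)$, with $p=8k-s$ and $r=4k-w$.}\label{Table:L}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\toprule
$c\equiv1$&$c\equiv2$\\ \midrule
$\{x\in H^{p-1,r}(A_k):\rho^2\bar x=0\}$&$\{x\in H^{p-1,r}(A_k):\rho^2\overline{\delta x}=0\}$\\
$\km_p[\rho^2]$&$\km_p[\rho^2]$\\
$\km_{p+1}/\rho^2\overline{\delta H^{p-2,r}(A_k)}$&$\km_{p+1}[\rho^2]$\\
$\km_{p+1}/\rho^2$&$\ker(\rho^3\colon\km_{p+1}\to K^M_{p+4}/8)$\\
$\km_{p+2}/\rho^2$&$\km_{p+2}/\rho^2$\\
$K^M_{p+3}/(8,\rho^3)$&$H^{p+3,r+2}(\Z/8)/4\tau^{c-4k-1}\rho^2\km_{p+1}$\\ \midrule
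$c\equiv0$&$c\equiv3$\\ \midrule
$H^{p-1,r}(\Z_2)/(81^k-1)$&$H^{p,r}(\Z_2)[81^k-1]$\\
$\km_p/\rho^2\overline{H^{p-2,r}(A_k)}$&$\km_{p+1}[\rho^2]$\\
$\km_{p+1}/\rho^2$&$\km_{p+2}[\rho^2]$\\
$H^{p+3,r+2}(\Z_2)/8$&$H^{p+4,r+2}(\Z_2)[8]$\\ \bottomrule
\end{tabular}
\end{table}

We use the spectral sequence induced on $L$ by the very effective slice tower of $kq$, described in Section \ref{SS:Tower}. All of its differentials of length greater than one start in coweights divisible by four, where they are governed by $\Phi$.

\begin{cor}\label{Cor:Level}
This spectral sequence collapses at $E_1$ if and only if $-1$ is a sum of two squares in $F$. In particular, it collapses at $E_1$ in every odd characteristic. If $-1$ is a sum of four squares, it collapses at $E_2$.
\end{cor}

\begin{rem}
For $F=\R$ and $(s,w)=(0,-4)$ we have $\Phi(\tau^4,1)_0=(0,8)_0=(\rho^4\tau^2,16)_1$. So $\tau^4$ supports a longer differential.
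\end{rem}

\begin{rem}
Theorem \ref{MT:L} covers the fields of \cite{KQ22}, but with a different filtration from the effective one used there. We do not resolve all additive extensions between the graded pieces. The hidden extensions found in \cite{BIK22,KQ22} for particular fields are therefore additional information.
\end{rem}

The group $M_{s,w}$ is a model for the homotopy of $kq$. Let $h$ denote the hyperbolic plane.

\begin{thmx}\label{MT:kq}
Let $s-w=4m\ge0$ and $\lambda=2^{n-1}h$ with $n\ge3$. There is a natural filtered isomorphism $M_{s,w}/\lambda\cong\pi^F_{s,w}(kq)/\lambda$ which carries $\Phi$ to $\psi^3-1$.
\end{thmx}

Both theorems rest on Theorem \ref{Thm:Op}, which evaluates a higher operation on $H^{p,p+j}(\Z/2^n)$ in terms of one universal class over $\Z[1/2]$. For even $j$ we write classes as transfers of symbols from cyclotomic extensions. This idea is due to Kahn \cite{Kah93,Kah02}, who used it to split the algebraic K-theory of non-exceptional rings. For odd $j$ we use the first Milnor--Witt stem of a twisted Moore spectrum instead. The universal classes are detected at real places, as in \cite{RW00,KRO20,BO22}.

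\subsection{Outline}
Section \ref{Sec:Background} collects the tower of $kq$, the real computation, and the detection lemmas. Section \ref{Sec:Op} treats operations on $H\Z/2^n$. Section \ref{Sec:kq} proves Theorem \ref{MT:kq}. Section \ref{Sec:L} proves Theorem \ref{MT:L} and Corollary \ref{Cor:Level}.

\subsection{Conventions}
\begin{enumerate}
\item Spectra are $2$-completed, except that the sphere $\SS$ and the spectra $X$ and $N$ of Section \ref{Sec:Op} are $2$-localized. We put $R=\Z[1/2]$ and $R'=R[\sqrt{-1}]$.
\item The group $\pi^S_{s,w}$ over a base $S$ has stem $s$ and coweight $s-w$. We write $\pi_s$ when the weight is understood, and $\Pi_c$ for the sum of the groups of coweight $c$. Congruences are modulo $4$.
\item We put $\rho=-[-1]$, so $h=2-\rho\eta$ and $h\rho=h\eta=0$. The classes $\et\in\pi_{1,0}$ and $\nu\in\pi_{3,2}$ are the topological and the second motivic Hopf maps.
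\item We identify $K^{MW}_p$ with $K^M_p\times_{\km_p}I^p$ \cite{Mor04} and call the second component the \emph{Witt component}. The elements $\eta$, $h$, $\rho$ send $(x,\alpha)$ to $(0,\alpha)$, $(2x,0)$, $(\rho x,2\alpha)$. A \emph{lift} of $z\in\km_p$ is a preimage in $K^{MW}_p$. Finite \'etale transfers are denoted $\Tr$.
\item For a tower $E_{\ge t}$ with layers $E_t$, we write $\partial\colon E_t\to\Sigma E_{>t}$ for the boundary map. Thus $x$ is a permanent cycle exactly when $\partial x=0$. The \emph{leading term} of a class is its image in the bottom layer.
\end{enumerate}

\section{Background}\label{Sec:Background}

\subsection{The spectrum $L$ and its layers}\label{SS:Tower}

The very effective slice tower of $kq$ refines to a tower $kq_{\ge t}$ with layers
\begin{align*}
kq_{8k}&=\Sigma^{8k,4k}\HW,& kq_{8k+1}&=\Sigma^{8k+1,4k}H\Z/2,\\
kq_{8k+2}&=\Sigma^{8k+2,4k+1}H\Z/2,& kq_{8k+4}&=\Sigma^{8k+4,4k+2}H\Z
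\end{align*}
for $k\ge0$. This is \cite[Thm.~16]{Bac17} over fields. It holds over $R$, compatibly with base change, by \cite{Bac22b,KRO25}. Here $kq_{\ge t}$ is the cover with respect to $\Sigma^{t,\lfloor t/2\rfloor}$-suspensions of very effective spectra, so $\psi^3$ preserves the tower. The Bott element $\beta$ identifies $\Sigma^{8,4}kq_{\ge t}$ with $kq_{\ge t+8}$. Over a field $kq_{\ge t}$ vanishes in coweights below $t/2$, so only finitely many layers contribute to each bidegree.

Before completion, the fiber of $\HW\to H\Z$ has $\pi_{-p-i,-p}=H^i(-,\underline I^{p+1})$ \cite{Bac22a}. Consequently, over fields and the Dedekind rings used below, $\HW$ and $H\Z$ have the same homotopy in positive coweights. Over a field $\Pi_0\HW=\hat K^{MW}_*$.

We write $b_j$, $e_j$, $a_j$ for the generators of $\pi_{t}kq_t$ in coweight $4k+j$, for $t=8k+1$, $8k+2$, $8k+4$ respectively. For $b_j$ and $e_j$ we have $j\ge1$, and these classes are defined over $R$. For $a_j$ we work over $\R$ or modulo $8$, and $j\ge2$ is even. Put $P_k=kq_{\ge8k+1}/kq_{\ge8k+4}$.

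\begin{lem}\label{Lem:Psi}
\begin{enumerate}
\item Over $R$, the map $\psi^3-1$ lifts to $kq\to kq_{\ge4}$.
\item It acts on $kq_{8k}$ as $\lambda_k=(9+36h)^k-1$, which has rank $81^k-1$ and signature $9^k-1$. It acts on $kq_{8k+4}$ as $9^{2k+1}-1$, and it is null on $P_k$.
\item If $\xi\in\pi^\Q_{8k}P_k$ and $\eta\xi=0$, then the leading term of $\xi$ is zero.
\item If $\xi\in\pi^\Q_{8k+1}P_k$, then $h\xi$ is zero or of the form $\rho e_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a field, the unit $\SS\to kq$ is an equivalence on the very effective slices in degrees $0$ and $1$ \cite[Thm.~3.30]{BH20}. So its cofiber is the $\Sigma^{4,2}$-suspension of a very effective spectrum. The same holds over $R$ by \cite[Prop.~B.3]{BH21}. Since $\psi^3$ is unital, (1) follows.

By \cite[Thm.~3.1]{BH20}, $\psi^3$ is a ring map with $\psi^3\beta=9(1+4h)\beta$. Hence $\psi^3-1$ acts as $\lambda_k$ on $kq_{\ge8k}/kq_{\ge8k+4}$. The element $\lambda_k$ is divisible by $4$, which annihilates $P_k$. The action on $kq_{8k+4}$ is by a scalar, which Betti realization determines.

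Both $\eta$ and $h$ act trivially on $H\Z/2$, and $H\Z/2$ has no operations of negative weight. So their actions on $P_k$ factor through operations from $kq_{8k+1}$ to a suspension of $kq_{8k+2}$. Note that $\pi_{8k+1}kq_{8k+2}\to\pi_{8k+1}P_k$ is injective. The operation for $\eta$ has bidegree $(0,0)$. It is nonzero because $\eta\et$ has nonzero Betti realization, so it is an equivalence. This gives (3). The operation for $h$ has bidegree $(1,1)$, so it is $z+\epsilon\tau Sq^1$ with $z\in\km_1(\Q)$ and $\epsilon\in\Z/2$. The relation $h\et=\rho\eta\et$ gives $z=\rho$. Since $Sq^1\tau=\rho$, (4) follows.
\end{proof}

Let $L_{\ge t}$ be the fiber of $\psi^3-1$ on $kq_{\ge t}$, and let $\iota\colon\Sigma^{-1}kq_{\ge t}\to L_{\ge t}$ be the boundary map. Then
\begin{equation}\label{Eq:Layers}
\begin{gathered}
L_{8k}=\Sigma^{8k-1,4k}\HW/\lambda_k,\qquad L_{8k+4}=\Sigma^{8k+3,4k+2}H\Z/8,\\
L_{\ge8k+1}/L_{\ge8k+4}\simeq P_k\vee\Sigma^{-1}P_k.
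\end{gathered}
\end{equation}
The two-step filtration of $P_k$ is its effective slice filtration, so the splitting respects it.

\subsection{Milnor--Witt K-theory}

Over a field, the map $\Pi_1\SS\to\Pi_1H\Z_{(2)}$ is surjective, and its kernel is generated as a $K^{MW}_*$-module by $\et$ and $\nu$ \cite{RSO19,RSO21}. We also need the following consequence of the Milnor conjectures.

\begin{lem}\label{Lem:Transfer}
Let $z\in\km_p$ satisfy $\rho^iz=0$, where $i=1$ or $2$. Then $z$ has a lift $\tilde z$ such that $\rho^{i-1}\tilde z$ is a transfer from $F\otimes R'$.
\end{lem}

\begin{proof}
For $i=1$, the class $z$ is a norm \cite{Voe03}, \cite[\S40]{EKM08}. For $i=2$, we can choose $\tilde z$ with Witt component $\alpha$ killed by $4$. In positive characteristic this is because $4=0$ in $W(F)$. In characteristic zero, the annihilator of $\rho^2$ is generated in degrees at most one \cite[Thm.~3.3]{OVV07}, and a Pfister form with zero symbol is hyperbolic. The kernel of $2$ on $I^{p+1}$ consists of transfers from $I^{p+1}(F\otimes R')$ \cite[Thm.~40.3]{EKM08}, so $2\alpha$ is such a transfer. Thus $\rho\tilde z$ differs from a transfer by a multiple of $h=\Tr(1)$.
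\end{proof}

\subsection{The real numbers}

We use the following part of the computation of $\pi^\R_{**}kq$ in \cite{GHIR20} and \cite[\S4]{BIK22}. There are classes $\tau^4\in\pi_{0,-4}$, $a\in\pi_{4,2}$, and $a'\in\pi_{4,0}$ whose Betti realizations generate $\pi_0ko$, $\pi_4ko$, and $\pi_4ko$. We have $\rho^2\et=0$ and $\rho^3a=0$. Up to units of $\Z_2$, we have $\eta^3\tau^4=\rho a'$ and $\eta a'=\rho^3\beta$.

Multiply $1,\eta,\eta^2,\et,\eta\et,\et^2,a,a'$ by powers of $\tau^4$ and $\beta$. Betti realization shows that the products are detected by the following classes, which are therefore permanent cycles: $\tau^j\in\pi_{8k}kq_{8k}$ for $j\equiv0$, $b_j$ for $j\equiv0,1$, $e_j$ for $j\equiv0,1,2$, and all $a_j$. Every $2\tau^j$ with $j$ even is a transfer from $\mathbb C$, so it also survives. The two vanishing relations in $kq_{\ge8k}$ force, for degree reasons,
\begin{equation}\label{Eq:Real}
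d_1\tau^j=\rho^2b_{j-1}\ \ (j\equiv2),\qquad d_1b_j=\rho^2e_{j-1}\ \ (j\equiv2,3),\qquad d_1e_j=\rho^3a_{j-1}\ \ (j\equiv3).
\end{equation}
These and their $\rho$-multiples are thus all the differentials over $\R$.

\begin{prop}\label{Prop:Real}
The following hold over $\R$.
\begin{enumerate}
\item $\Pi_ckq_{\ge t}=0$ for $c\equiv3$. Also $\pi_{s,w}kq_{\ge8k}=0$ if $s<8k$ and $s-w\not\equiv0$.
\item Let $t\le8m$, and suppose that $s<t$, or that $s=t$ is odd. Then $\pi_{s,s-4m}kq_{\ge t}$ is a copy of $\Z_2$ which injects into $\pi_{s,s-4m}kq$. On it $h$ acts as zero, $\eta$ is injective, and $\psi^3$ acts as $9^m$.
\item For $0\le q\le2m$ there are classes $\vartheta_q\in\pi_{4q,4q-4m}kq_{\ge4q}$ whose leading terms are generators, with $\vartheta_{2m}=\beta^m$ and
$$\eta^3\vartheta_q=\rho\vartheta_{q+1}\ \ (q\text{ even}),\qquad \eta\vartheta_q=\rho^3\vartheta_{q+1}\ \ (q\text{ odd}),\qquad \psi^3\vartheta_q=g_q\vartheta_q,$$
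where $g_q=9^m+\frac12(9^q-9^m)h$.
\item $\pi_{s,w}L_{\ge8k}=0$ if $k\ge1$, $s\le8k-2$, and $s-w\not\equiv3$.
\item The classes $b_j$ for $j\equiv1$ and $e_j$ for $j\equiv1,2$ are permanent cycles for $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is read off from \eqref{Eq:Real}. For (3), take $\tau^{4(m-k)}\beta^k$ and $a'\tau^{4(m-k-1)}\beta^k$, and rescale by units to obtain the first two relations.

No differential enters or leaves coweight $4m$. In (2), each layer before $kq_{8m}$ contributes $\Z/2$, and $kq_{8m}$ contributes $\Z_2$. All classes are multiples of $\rho$ or $\eta$, so $h=0$ and $2=\rho\eta$. By the relations, $\rho\eta$ carries the generator of each layer to that of the next. So the group is $\Z_2$ and $\eta$ is injective. The action of $\psi^3$ is read off on the last layer.

The class $(\psi^3-g_q)\vartheta_q$ lies in $\pi_{4q}kq_{>4q}$ and is killed by $\eta$, so it vanishes. Part (4) follows from (1), (2), and the long exact sequence for $L_{\ge 8k}$. For (5), the classes are represented by multiples of $\et\vartheta_{2k}$. These are fixed by $\psi^3$, since $g_{2k}-1$ is divisible by $2$.
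\end{proof}

\subsection{Cyclotomic rings}

Let $\zeta$ be a primitive $2^{\mu+2}$-th root of unity. Put $R_\mu=R[\zeta+\zeta^{-1}]$ and $u_\mu=2+\zeta+\zeta^{-1}$. Then $R_\mu/R$ is cyclic of degree $2^\mu$, and $R_{\mu+1}=R_\mu[\sqrt{u_\mu}]$. The fraction field of $R_\mu$ has one dyadic prime and, by Weber's theorem, odd narrow class number. Hence the restriction of $H^i_{\text{\'et}}(R_\mu;\Z/2)$ to the real places is bijective for $i\ge2$. For $i=1$ it is surjective, with kernel generated by $u_\mu$. Also $H^i_{\text{\'et}}(R';\Z/2)=0$ for $i\ge2$. See \cite{RW00,BO22}.

We say that a spectrum $E$ over $R$ \emph{starts in stem $a$} if it has a tower of increasing connectivity with layers $\Sigma^{s,w}H$, where $s\ge a$ and $H$ is $\HW$, $H\Z$, or $H\Z/2$.

\begin{lem}\label{Lem:Detect}
Let $E$ start in stem $a$.
\begin{enumerate}
\item The map $\pi_s^{R_\mu}E\to\prod\pi_s^\R E$ to the real places is bijective for $s\le a-2$ and surjective for $s=a-1$.
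\item $\pi_s^{R'}E=0$ for $s\le a-2$.
\item For $s<a$, every class in $\pi^\R_sE$ is divisible by $\rho^{a-s}$.
\item For $s\le a-3$, we have $\pi_s^\Q E\cong\pi_s^\R E$, and $\pi_sE=0$ over finite fields.
\end{enumerate}
\end{lem}

\begin{proof}
Each assertion follows from the vanishing, below some stem, of the homotopy of $E$, of $E/\rho$, or of the fiber of a restriction map. So we may check it on layers. Part (3) is visible in the coefficients over $\R$.

The groups $H^{p,q}(-;\Z/2)$ of the rings in question are \'etale cohomology for $p\le q$ and zero for $p>q$ \cite{Gei04}. This treats $H\Z/2$, and hence $H\Z$ by completeness. For the fiber of $\HW\to H\Z$, use the Gersten complex of $\underline I^p$ and the following facts. Signatures identify $I^p$ of a number field with $\prod2^p\Z$ for $p\ge3$. The group $I^2$ of a finite field vanishes. The residue maps on $I^2$ are jointly surjective. Finally, the units of $R_\mu$ take all signs.
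\end{proof}

We call $E$ \emph{$a$-admissible} if there is a cofiber sequence $E'\to E\to B$ in which $E'$ starts in stem $a+1$ and $B$ is a finite, possibly empty, sum of spectra $\Sigma^{a,w}H\Z/2$. Leading terms are then taken in $B$.

\begin{lem}\label{Lem:Adm}
Let $E$ be $a$-admissible.
\begin{enumerate}
\item The map $\pi_a^RE\to\pi_a^\R E$ is surjective.
\item A class in $\pi_{a-1}^RE$ with zero leading term and zero real image is zero.
\item Every $\omega\in\pi^R_{a-2}E$ has the form $\rho^2\xi$. Every $z\in\km_p[\rho^2]$ has a lift $\tilde z$ with $\tilde z\omega=0$ over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_a^RB\cong\pi_a^\R B$. So (1) and (2) follow from the five lemma and Lemma \ref{Lem:Detect}(1) for $E'$. The first claim of (3) follows from (1) and Lemma \ref{Lem:Detect}(1),(3). Over $R'$ the class $\rho\xi$ has zero leading term, so it vanishes by Lemma \ref{Lem:Detect}(2) for $E'$. Choose $\tilde z$ with $\rho\tilde z$ a transfer, by Lemma \ref{Lem:Transfer}. The projection formula gives $(\rho\tilde z)(\rho\xi)=0$.
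\end{proof}

\section{Operations on the coefficients of $H\Z/2^n$}\label{Sec:Op}

Fix $n\ge3$ and an even integer $j\ge2$. Let $Y$ be $H\Z/2^n$ or $\HW/\lambda$, where $\lambda\in\Z_2[h]$ has rank of valuation $n$. In coweights at least $2$, the homotopy of $Y$ is that of $H\Z/2^n$.

If $v(3^j-1)\le n$, put $\kappa=3^j$ and $\mu=n-v(3^j-1)$. Otherwise put $\kappa=1+2^n$ and $\mu=0$. In both cases $v(\kappa^{2^\mu}-1)=n$, and the sheaf $\Z/2^n(j)$ is constant on $R_\mu$. Choose a generator $\tau^j\in\pi_{0,-j}^{R_\mu}Y$.

Let $X=\Sigma^\infty_+\operatorname{Spec}R_\mu$ and $F_\mu=F\otimes R_\mu$, so that $\Pi^F_0X=K^{MW}_*(F_\mu)$. A class $\xi$ over $R_\mu$ is a map out of $X$, and it induces $\tilde z\mapsto\Tr(\tilde z\xi)$. Let $\gamma$ be the generator of $G=\operatorname{Gal}(R_\mu/R)$ corresponding to $3$, acting on $X$ so that $\tau^j\circ\gamma=\kappa\tau^j$. Put
$$\tilde\kappa=1+\tfrac12(\kappa-1)h,\qquad N=\operatorname{cofib}(\gamma-\tilde\kappa\colon X\to X).$$
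Since $\pi_{1,-j}^{R_\mu}Y=0$, the class $\tau^j$ extends uniquely to a map $\theta\colon N\to\Sigma^{0,j}Y$.

\begin{lem}\label{Lem:Moore}
\begin{enumerate}
\item The map $K^{MW}_p(F_\mu)\to H^{p,p+j}(\Z/2^n)$ given by $\tilde z\mapsto\Tr(\tilde z\tau^j)$ is surjective. Its kernel is the sum of the images of $\gamma-\tilde\kappa$ and $\eta$.
\item Let $y\in H^{p,p+j+1}(\Z/2^n)$, and let $\tilde\alpha$ be any lift of $\overline{\delta y}$. Then $y=\theta(y')$ for a class $y'\in\Pi_1^FN$ whose image under $N\to\Sigma X$ has the form
$$\tilde x=\tilde\alpha+\tilde\alpha'[u_\mu]+hx',\qquad \tilde\alpha'\in K^{MW}_p(F),\quad x'\in K^{MW}_{p+1}(F_\mu).$$
\end{enumerate}
\end{lem}

\begin{proof}
There is an exact sequence of \'etale sheaves
\begin{equation}\label{Eq:Res}
0\to\Z_{(2)}[G]\xrightarrow{\gamma-\kappa}\Z_{(2)}[G]\to\Z/2^n(j)\to0.
\end{equation}
Tensor it with the motivic complex $\Z_{(2)}(q)$. Motivic and \'etale cohomology with coefficients in $\Z_{(2)}(q)$ agree in degrees at most $q+1$ \cite{Voe03}. By the five lemma, $H\Z\wedge N\to\Sigma^{0,j}H\Z/2^n$ is an isomorphism on $\Pi_0$ and $\Pi_1$. As $\Pi_0(H\Z\wedge N)=K^M_*(F_\mu)/(\gamma-\kappa)$, this proves (1).

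For (2), let $x\in K^M_{p+1}(F_\mu)$ be the image of $y$ under the connecting map, so that $\gamma x=\kappa x$. Restrict \eqref{Eq:Res} to $R_\mu$ and push it out along the map $\Z_{(2)}[G]\to\Z/2$ given by the coefficient of $1$. The result is the constant extension $\Z/2^{n+1}$. By Shapiro's lemma, $\bar x$ is the Bockstein of $y$ for this extension. The extension $\Z/2^{n+1}(j)$ differs from it at most by the quadratic character of $R_{\mu+1}/R_\mu$. Hence $\bar x=\overline{\delta y}+z\{u_\mu\}$, where $z$ is $0$ or $\bar y$.

Let $\tilde\alpha'$ lift $z$. Let $\tilde x$ have Milnor component $x$ and the same Witt component as $\tilde\alpha+\tilde\alpha'[u_\mu]$. Then $\tilde x$ has the stated form. Its Witt component is $\gamma$-invariant, because $\gamma(u_\mu)/u_\mu$ is a square. So $(\gamma-\tilde\kappa)\tilde x=0$, and $\tilde x$ comes from $\Pi_1N$. Finally, $\Pi_1X\to\Pi_1(H\Z\wedge X)$ is surjective, so we can adjust the preimage to map to $y$.
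\end{proof}

\begin{thm}\label{Thm:Op}
Let $E$ be $1$-admissible and let $\partial\colon Y\to\Sigma E$ be any map over $R$. Let $\omega\in\pi^R_{-1,-j}E$ be the class with real image $\partial\tau^j$.
\begin{enumerate}
\item For every field $F$, every $x\in H^{p,p+j}(\Z/2^n)$, and every lift $\tilde z$ of $\bar x$, we have $\partial x=\tilde z\omega$.
\item Suppose that $\nu\omega=0$ and $h\cdot\pi^\R_{1,1-j}E=0$. Then there is $\omega'\in\pi^R_{0,-j}E$ such that $\partial y=\tilde\alpha\omega'$ for every field $F$, every $y\in H^{p,p+j+1}(\Z/2^n)$, and every lift $\tilde\alpha$ of $\overline{\delta y}$. In particular, $\partial y=0$ if $\delta y=0$, and $\eta\omega'=0$ over every field.
\end{enumerate}
\end{thm}

\begin{proof}
The class $\omega$ is divisible by $\rho$, so $h\omega=0$. The classes $\eta\omega$ and $\et\omega$ have zero leading term. They have zero real image because $\eta\tau^j=\et\tau^j=0$ in $Y$. So they vanish by Lemma \ref{Lem:Adm}(2). Thus $2\omega=0$, and $\tilde z\omega$ depends only on $\bar x$.

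Over $R_\mu$ we have $\partial\tau^j=\omega$, since the two classes have the same real images. Write $x=\Tr(\tilde z_0\tau^j)$ by Lemma \ref{Lem:Moore}(1). Then $\partial x=\Tr(\tilde z_0)\omega$, and $\Tr(\tilde z_0)$ lifts $\bar x$. This proves (1).

We prove (2) in three steps.

\emph{Step 1: separating the two cells of $N$.} The structure map $X\to\SS$ extends to $\epsilon\colon N\to\SS/h$, which induces $\frac12(1-\kappa)\Tr$ on the top cells. Extend $\omega$ to $\bar\omega\colon\SS/h\to\Sigma^{1,j}E$. The difference $\partial\theta-\bar\omega\epsilon$ vanishes on $X$, so it factors through a class $\omega_1\in\pi_{0,-j}^{R_\mu}E$. With $y'$ and $\tilde x$ as in Lemma \ref{Lem:Moore}(2),
$$\partial y=\bar\omega(\epsilon y')+\Tr(\tilde x\omega_1).$$

\emph{Step 2: the term $\bar\omega(\epsilon y')$.} Choose $[\tau]\in\pi^R_{0,-1}(\SS/h)$ and $[\eta]\in\pi^R_{2,1}(\SS/h)$ which are $\rho$ and $\eta$ on the top cell. Their images in $H\Z/2$ are $\tau$ and $0$. The image of $\epsilon y'$ is $\tau\bar y$. We have $\rho\bar y=0$, since $Sq^1(\tau^{j+1}\bar y)=0$. So $\bar y$ has a lift $\tilde y$ which is a transfer from $F\otimes R'$.

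The class $\epsilon y'-\tilde y[\tau]$ vanishes in $H\Z/2$. Hence its image on the top cell has zero Milnor component. The Witt component of that image is the one of $\frac12(1-\kappa)\Tr\tilde x$, because $2$ kills the Witt component of $\tilde y$. So the image equals $\frac14(1-\kappa)\Tr(\tilde x)\rho\eta$. It follows that
$$\epsilon y'-\tilde y[\tau]-\tfrac14(1-\kappa)\Tr(\tilde x)\rho[\eta]$$
vanishes both on the top cell and in $H\Z/2$. It therefore comes from $\Pi_1\SS$ and, after subtracting a multiple of $h$, from the kernel of $\Pi_1\SS\to\Pi_1H\Z_{(2)}$. This kernel is generated by $\et$ and $\nu$, which annihilate $\omega$.

The class $\bar\omega[\tau]$ has stem $-1$, so it vanishes over $R'$. Thus $\tilde y\,\bar\omega[\tau]=0$. We conclude that
$$\partial y=\Tr(\tilde x\omega_2),\qquad\text{where }\ \omega_2=\omega_1+\tfrac14(1-\kappa)\bar\omega(\rho[\eta])\in\pi_{0,-j}^{R_\mu}E.$$

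\emph{Step 3: descending to $R$.} The class $[u_\mu]\omega_2$ has stem $-1$. Its real images vanish because $u_\mu$ is totally positive, so it is zero.

Next, $h\colon E\to E$ lifts to $h'\colon E\to E'$. Each real image of $\omega_2$ has the form $\rho\xi$ with $\xi\in\pi^\R_{1,1-j}E$. We have $h\xi=0$ by hypothesis, and $\pi_1E'\to\pi_1E$ is injective, so $h'\xi=0$. Thus $h'\omega_2\in\pi_0^{R_\mu}E'$ has zero real images. It vanishes by Lemma \ref{Lem:Detect}(1), and so $h\omega_2=0$.

The form of $\tilde x$ now gives $\partial y=\tilde\alpha\Tr(\omega_2)$. Put $\omega'=\Tr(\omega_2)$. For the last assertions take $\tilde\alpha=0$, or take $p=-2$, $y=0$, and $\tilde\alpha=\eta$.
\end{proof}

\section{Coefficients of $kq$}\label{Sec:kq}

Fix $m\ge0$ and $\lambda=2^{n-1}h$ with $n\ge3$. For $0\le q<2m$ put $j=4m-2q$. Homotopy groups indexed only by their stem are taken in coweight $4m$.

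\subsection{Differentials}

\begin{lem}\label{Lem:ThetaPrime}
For $q<2m$ there is $\theta'_q\in\pi^R_{4q+1}kq_{>4q}$ with real image $\eta\vartheta_q$ such that $h\theta'_q=0$ and $\psi^3\theta'_q=9^m\theta'_q$.
\end{lem}

\begin{proof}
For odd $q$ this follows from Lemma \ref{Lem:Detect}(1). For even $q$ the class exists by Lemma \ref{Lem:Adm}(1). The classes $h\theta_q'$ and $(\psi^3-9^m)\theta_q'$ come from $\pi^R_{4q+1}kq_{\ge4q+2}$, where their real images vanish. By Lemma \ref{Lem:Psi}(2),(4), their leading terms are multiples of $\rho e_j$, so these vanish too. Now apply Lemma \ref{Lem:Adm}(2).
\end{proof}

\begin{prop}\label{Prop:Degen}
Over any field $F$ of characteristic not two:
\begin{enumerate}
\item Every class of coweight $4m$ or $4m+1$ in the spectral sequence for $kq$ is a permanent cycle.
\item Every class in $\Pi_{4m}kq_t$ killed by $\lambda$ lifts to a class in $\Pi_{4m}kq_{\ge t}$ killed by $\lambda$.
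\end{enumerate}
\end{prop}

\begin{proof}
First consider the mod $2$ layers. For $i\equiv0,1$, the classes $\partial b_i$ and $\partial e_i$ vanish over $R$ by Lemma \ref{Lem:Detect}(1). This gives (1). For (2), use the multiples of $\theta_q'$ and $\eta\theta_q'$. The layer $kq_{8m}$ needs no argument, since $kq_{>8m}$ vanishes in coweights at most $4m$.

Now let $t=4q$ with $q<2m$. Let $T=kq_{>4q}/kq_{\ge t'}$, with $t'$ so large that the truncation does not affect the coweights at issue. The map $\partial\colon kq_{4q}\to\Sigma T$ commutes with $\psi^3$. On the source, $\psi^3$ is a scalar of rank $9^q$. Each layer of $T$ is either killed by $2$, or has $\psi^3$ acting by a scalar of rank $9^{q'}$ with $q'>q$. So $\partial$ is killed by a power of $2$ times $h\prod_{q'}(9^q-9^{q'})$. It therefore extends over $kq_{4q}/2^{n'-1}h$ for large $n'$.

Apply Theorem \ref{Thm:Op} to this extension, suitably desuspended. We have $\omega=0$ because $\vartheta_q$ exists. The other hypothesis is Proposition \ref{Prop:Real}(2). So $\partial$ vanishes on integral classes in coweights $4m$ and $4m+1$, which proves (1).

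For (2), apply Theorem \ref{Thm:Op}(2) to $\partial\colon kq_{4q}/\lambda\to\Sigma kq_{>4q}/\lambda$. By Proposition \ref{Prop:Real}(1),(2), the real groups of $kq_{>4q}$ in stems at most $4q+1$ are unchanged on passing to the cofiber of $\lambda$. So the hypotheses hold, and we obtain a class $\omega'$ with $\eta\omega'=0$ over $\R$ and $\Q$. Its real image vanishes because $\eta$ is injective. For $q=2k$, its leading term vanishes by Lemma \ref{Lem:Psi}(3), since $P_k/\lambda\simeq P_k\vee\Sigma P_k$. Hence $\omega'=0$ by Lemma \ref{Lem:Adm}(2). Thus $\Pi_{4m+1}(kq_{\ge4q}/\lambda)\to\Pi_{4m+1}(kq_{4q}/\lambda)$ is surjective. Taking Bocksteins proves (2).
\end{proof}

For $s-w=4m$ put $\mathcal M=\pi^F_{s,w}kq$ and $\mathcal M_{\ge t}=\pi^F_{s,w}kq_{\ge t}$. By Proposition \ref{Prop:Degen}, the $\mathcal M_{\ge t}$ filter $\mathcal M$ with graded pieces $\pi_{s,w}kq_t$, and the sequences
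\begin{equation}\label{Eq:Pure}
0\to\mathcal M_{>t}/\lambda\to\mathcal M_{\ge t}/\lambda\to\pi_{s,w}(kq_t)/\lambda\to0
\end{equation}
are exact.

The group $M_{\ge4q}$ is the pushout of $\widetilde H_q$ and $M_{\ge4q+4}$ along a subgroup of $\widetilde H_q$. So $M$ has the same graded pieces as $\mathcal M$. These are $H_q$ for $q<2m$, the groups $\km_{p_q+1}$ and $\km_{p_q+2}$ for even $q<2m$, and $\widetilde H_{2m}=\hat K^{MW}_{p_{2m}}$. Since $\lambda(x,\alpha)_q=(2^nx,0)_q$, the analogue of \eqref{Eq:Pure} is exact for $M$.

\subsection{Proof of Theorem \ref{MT:kq}}

Define $\sigma_{2m}\colon\widetilde H_{2m}\to\mathcal M$ to be multiplication by $\beta^m$. We construct maps $\sigma_q\colon\widetilde H_q\to\mathcal M_{\ge4q}/\lambda$ for $q<2m$. Let $\kappa=3^j$, and define $\tilde\kappa$ as in Section \ref{Sec:Op}.

\emph{Step 1: a universal class.} For $s\le4q+1$, a class in $\pi_s^{R_\mu}(kq_{>4q}/\lambda)$ with zero real images vanishes after enlarging $\mu$. Indeed, a mod $2$ leading term with zero real images dies over $R_{\mu+1}$. The class then lifts one step up the tower, and its real images remain zero by Proposition \ref{Prop:Real}(1),(2). After at most two such steps, Lemma \ref{Lem:Detect}(1) applies.

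Take $\mu$ large, and number the real places of $R_\mu$ cyclically using $\gamma$. By Lemma \ref{Lem:Detect}(1), the generator $\tau^j$ lifts to a class
$$\theta_q\in\pi^{R_\mu}_{4q}(kq_{\ge4q}/\lambda)$$
whose image at the $i$-th real place is $\tilde\kappa^i\vartheta_q$. Here $\tau^j$ is normalized to be the leading term of $\vartheta_q$ at the $0$-th place. By the previous paragraph, $\theta_q$ is unique after enlarging $\mu$. So these classes are compatible as $n$ varies. For the same reason, after enlarging $\mu$ we have
\begin{equation}\label{Eq:Theta}
\theta_q\circ\gamma=\tilde\kappa\theta_q,\qquad\psi^3\theta_q=g_q\theta_q,\qquad\eta\theta_q=\theta'_q.
\end{equation}

\emph{Step 2: the maps $\sigma_q$.} Let $n'=v(\kappa^{2^\mu}-1)\ge n$, and let $(x,\alpha)\in\widetilde H_q$. By Lemma \ref{Lem:Moore}(1), write $x=\Tr(\tilde z\tau^j)$ modulo $2^{n'}$. The difference $\alpha'$ between $\alpha$ and the Witt component of $\Tr\tilde z$ lies in $\hat I^{p_q+1}=\hat K^{MW}_{p_q+1}/h$. Put
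$$\sigma_q(x,\alpha)=\Tr(\tilde z\theta_q)+\alpha'\theta'_q\ \in\ \pi^F_s(kq_{\ge4q}/\lambda).$$

By \eqref{Eq:Theta}, changing $\tilde z$ by an element in the image of $\gamma-\tilde\kappa$ changes neither term. Changing $\tilde z$ by $\eta z''$ adds $\Tr(z'')\theta_q'$ to the first term and subtracts it from the second. So $\sigma_q$ is well defined by Lemma \ref{Lem:Moore}(1). By the projection formula, it is independent of $\mu$ and $K^{MW}_*$-linear as $s$ varies. By \eqref{Eq:Theta} and Lemma \ref{Lem:ThetaPrime}, it carries $\Phi$ to $\psi^3-1$.

The values $\sigma_q(x,\alpha)$ are compatible as $n$ varies, and $kq_{\ge4q}$ is the homotopy limit of the spectra $kq_{\ge4q}/2^{n-1}h$. By the Milnor sequence, $\sigma_q$ lands in the subgroup $\mathcal M_{\ge4q}/\lambda$.

\emph{Step 3: the relations.} By linearity it suffices to check the relations of Definition \ref{Def:M} for $\alpha=1\in I^0$ over the prime field. They read
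$$\eta^2\theta'_q=\sigma_{q+1}(\delta_{q+1}1,2)\quad(q\text{ even}),\qquad\theta'_q=\sigma_{q+1}(\delta_{q+1}\rho^2,8)\quad(q\text{ odd}).$$
Both sides lie in the homotopy of $kq_{\ge4q+4}/\lambda$, and they agree over $\R$ by Proposition \ref{Prop:Real}(3). For odd $q$, Lemma \ref{Lem:Detect}(4) finishes the check.

For even $q$, the leading term of $\eta^2\theta_q'$ is an element of $H^{1,j-1}(R;\Z_2)$. It is killed by $2$ and is nonzero over $\R$, so it equals $\delta(\tau^{j-1})=\delta_{q+1}1$. The difference of the two sides thus comes from $kq_{\ge4q+8}/\lambda$. There its real image vanishes by Proposition \ref{Prop:Real}(2), and Lemma \ref{Lem:Detect}(4) applies again.

We obtain a filtered map $\sigma\colon M/\lambda\to\mathcal M/\lambda$ which is an isomorphism on graded pieces. By \eqref{Eq:Pure} and its analogue for $M$, it is a filtered isomorphism. \qed

\begin{cor}\label{Cor:KerCoker}
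The kernel and cokernel of $\psi^3-1$ on $\pi^F_{s,w}kq$ have the same graded pieces as the kernel and cokernel of $\Phi$ on $M_{s,w}$.
\end{cor}

\begin{proof}
Write $\Phi$ for both maps and $V$ for either $M$ or $\mathcal M$. For $t>0$, the group $V_{\ge t}$ is killed by a power of $2$ times $\prod_{q=1}^{2m}(\Phi+1-g_q)$. Multiplying by $h$ shows that $\lambda V_{\ge t}\subseteq\Phi V_{\ge t}$ for large $n$. Fix such an $n$.

Let $x\in\gr_tV$ be killed by $\Phi$, and let $\tilde x\in V_{\ge t}$ represent it. Then $x$ lifts to $\ker\Phi$ exactly when $\Phi\tilde x\in\Phi V_{>t}$. This depends only on the class of $\Phi\tilde x$ in $V_{>t}/\lambda$, which is a subgroup of $V/\lambda$. We can choose representatives of $x$ in $M$ and $\mathcal M$ which correspond under $\sigma$. So the condition is the same in both groups.

Finally, $\Phi$ vanishes on $\gr_0V$. The group $V_{>0}/\Phi V$ is the quotient of $V_{>0}/\lambda$ by $\Phi(V/\lambda)$. So $\sigma$ also identifies the graded pieces of the cokernels.
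\end{proof}

\section{Coefficients of $L$ over arbitrary fields}\label{Sec:L}

Put $p=8k-s$ and $r=4k-w$. By \eqref{Eq:Layers}, if $s-w>4k$ then the layers $L_{8k},\dots,L_{8k+4}$ contribute the following groups to bidegree $(s,w)$:
\begin{equation}\label{Eq:E1}
H^{p-1,r}(A_k),\quad \km_p\,\iota b,\quad\km_{p+1}\,b,\quad\km_{p+1}\,\iota e,\quad\km_{p+2}\,e,\quad H^{p+3,r+2}(\Z/8).
\end{equation}
We omit the subscripts of $b$ and $e$ when the bidegree determines them.

\subsection{Differentials}

\begin{thm}\label{Thm:Diff}
In the spectral sequence for $L$ over $F$, the $d_1$-differentials leaving coweights $c\not\equiv0$ are the following, where $x\in\Pi_cL_{8k}$ and $z\in\km_*$:
\begin{align*}
d_1x&=\rho^2\bar x\,\iota b\quad(c\equiv1),& d_1x&=\rho^2\overline{\delta x}\,b\quad(c\equiv2),\\
d_1(zb_j)&=\rho^2ze_{j-1}\quad(j\equiv2,3),& d_1(z\iota b_j)&=\rho^2z\iota e_{j-1}\quad(j\equiv2,3),\\
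d_1(ze_j)&=4\tau^{j-2}\rho^2z\quad(j\equiv3),& d_1(z\iota e_j)&=\rho^3z\,\iota a_{j-1}\quad(j\equiv3).
\end{align*}
The class $d_1(ze_j)$ for $j\equiv3$ vanishes exactly when $\rho^2z=0$. Every $d_1$-cycle of coweight $c\not\equiv0$ is a permanent cycle.
\end{thm}

\begin{proof}
By Proposition \ref{Prop:Real}(4) and Lemma \ref{Lem:Detect}(1),
\begin{equation}\label{Eq:Van}
\pi^R_{s,w}L_{\ge8k+8}=0\qquad\text{for }s\le8k+5\text{ and }s-w\not\equiv3.
\end{equation}
We treat the layers in turn. On the mod $2$ layers we use that $\partial(z\xi)=\tilde z\,\partial\xi$ for any lift $\tilde z$ of $z$.

\emph{The layer $L_{8k+4}$.} Classes of coweight $4k+1$ or $4k+2$ are permanent cycles, since $L_{\ge8k+8}$ vanishes in coweights below $4k+3$. For the others apply Theorem \ref{Thm:Op} with $Y=H\Z/8$ and $E$ a suspension of $L_{\ge8k+8}$. We have $\omega=0$, since each $\iota a_j$ is a permanent cycle over $\R$. This treats $c\equiv1,3$. For $c\equiv2$, the real hypothesis holds by Lemma \ref{Lem:Detect}(3), and $\omega'=0$ by \eqref{Eq:Van}.

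\emph{The layer $L_{8k+2}$.} The classes $\partial e_j$ and $\partial\iota e_j$ over $R$ are determined by their real images. For $j\not\equiv3$, and in the coweights under consideration, they vanish by \eqref{Eq:Real} and Proposition \ref{Prop:Real}(5).

Let $j\equiv3$. By \eqref{Eq:Van}, the map $\pi^R_{s,w}L_{\ge8k+4}\to\pi_{s,w}^RL_{8k+4}$ is bijective for $s\le8k+4$ and $s-w\equiv1,2$. Let $\xi$ and $\xi'$ correspond to $4\tau^{j-2}$ and $\iota a_{j-1}$. Then \eqref{Eq:Real} gives
$$\partial e_j=\rho^2\xi,\qquad \partial\iota e_j=\rho^3\xi'.$$
For the first formula, note that $\delta(4\tau^{j-2}\rho^2)=\rho^3a_{j-1}$ over $\R$.

We have $8\xi'=\eta\xi'=0$. So $\partial(z\iota e_j)=0$ as soon as $\rho^3z=0$ in $K^M_*/8$.

The sheaves $\Z/8(i)$ are constant for even $i$. Hence $H^{p,p+i}(\Z/8)=K^M_p/8$ surjects onto $H^{p,p+i}(\Z/4)$ for even $i\ge0$. It follows that $H\Z/2\to H\Z/8$ is injective on odd coweights. So $d_1(ze_j)=0$ exactly when $\rho^2z=0$. The class $\rho\xi$ has zero leading term over $R'$, so it vanishes there by Lemma \ref{Lem:Detect}(2). Lemma \ref{Lem:Transfer} then gives $\partial(ze_j)=0$ when $\rho^2z=0$.

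\emph{The layer $L_{8k+1}$.} By the splitting in \eqref{Eq:Layers}, the class $\partial b_j\in\pi^R_{8k}L_{\ge8k+2}$ has no component in $\Sigma^{-1}kq_{8k+2}$. For $j\equiv1$ it vanishes by Lemma \ref{Lem:Adm}(2) and Proposition \ref{Prop:Real}(5).

For $j\equiv2,3$ it comes from the fiber of $L_{\ge8k+2}\to\Sigma^{-1}kq_{8k+2}$, which is $(8k+2)$-admissible. Its leading term there is $\rho^2e_{j-1}$ by \eqref{Eq:Real}. By Lemma \ref{Lem:Adm}(3), $\partial(zb_j)=0$ whenever $\rho^2z=0$. The same argument in $kq_{\ge8k+2}$ treats $\iota b_j$ for $j\equiv2,3$. For $j\equiv0$ use Proposition \ref{Prop:Degen}(1).

\emph{The layer $L_{8k}$ for $k\ge1$.} Classes of coweight $4k-1$ survive for degree reasons. For the others apply Theorem \ref{Thm:Op} with $Y=\HW/\lambda_k$ and $E=\Sigma^{1-8k,-4k}L_{>8k}$. This $E$ is $1$-admissible, with $B$ the summand generated by the classes $\iota b$.

By comparing real images, $\omega$ is the image under $\iota$ of a class in $\pi^R_{8k-1}kq_{>8k}$. Since $\nu$ vanishes in $\pi^R_{3,2}kq=0$, we have $\nu\omega=0$. For $j\equiv0$ we have $\omega=0$, so all classes of coweight $c\equiv3$ survive. For $j\equiv2$ the leading term of $\omega$ is $\rho^2\iota b$. This gives the formula for $c\equiv1$, and Lemma \ref{Lem:Adm}(3) shows that the cycles survive.

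For $c\equiv2$ we again take $j\equiv2$. Since $\iota b_j$ is not a cycle, every class in $\pi^\R_{1,1-j}E$ comes from $E'$. It is therefore divisible by $\rho$ and killed by $h$. So $\partial x=\tilde\alpha\omega'$ for any lift $\tilde\alpha$ of $\overline{\delta x}$, and $\eta\omega'=0$ over $\Q$.

Project to $\Sigma^{-1}P_k$. Lemma \ref{Lem:Psi}(3) shows that $\omega'$ has zero leading term. Hence $\omega'$ comes from $\pi_0^RE'$, and $E'$ is $2$-admissible. The image of $\omega'$ in $L_{8k+1}$ is $0$ or $\rho^2b$. It is nonzero: over $\R$ we can choose $x$ with $\delta x=\rho\tau^j$, and $d_1(\rho\tau^j)=\rho^3b$ in $kq$. This gives the formula for $c\equiv2$. Lemma \ref{Lem:Adm}(3) for $E'$ shows that the cycles survive.

\emph{The layer $L_0=\Sigma^{-1}\HW\vee\HW$.} Truncate $L_{>0}$ above the coweights at issue. It is then killed by a power of $2$, so $\partial$ extends over the cofiber of $2^{n-1}h$ for large $n$. On the first summand the preceding argument applies. Integral classes have $\delta x=0$, so those of coweight $c\equiv2$ survive.

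For the second summand use Lemma \ref{Lem:Psi}(1) to form $J=\fib(kq\to kq_{\ge4})$. It maps to $L$. Its layers are $kq_0$, $kq_1$, $kq_2$, and those of $L_{\ge4}$. Classes of coweight $1$ survive because $\Pi_0J_{>0}=0$. For the others apply Theorem \ref{Thm:Op} with $E=J_{>0}$, truncated in the same way.

For $j\equiv2$ the leading term of $\omega$ is $\rho^2b$. This gives the formula for $c\equiv2$, and the cycles survive by Lemma \ref{Lem:Adm}(3). It remains to check the hypotheses of Theorem \ref{Thm:Op}(2), which then shows that all classes of odd coweight survive.

Write $\omega=\rho^2\xi$. The class $\nu\xi$ has stem $4$ and even coweight. It comes from $L_{\ge8}$, so it vanishes by \eqref{Eq:Van}. Thus $\nu\omega=0$. For $j\equiv2$, the class $b_j$ is not a cycle, so $\pi^\R_{1,1-j}J_{>0}$ consists of multiples of $\rho$. For $j\equiv0$, the group $\pi^\R_{2,1-j}kq_{\ge4}$ vanishes, so $\pi^\R_{1,1-j}J_{>0}$ injects into $\pi^\R_{1,1-j}kq_{>0}$. In both cases it is killed by $h$.
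\end{proof}

\subsection{Proof of Theorem \ref{MT:L}}

The vanishing for $c<-1$ follows from the connectivity of $kq$. For $c\equiv1,2$, Theorem \ref{Thm:Diff} shows that only $d_1$-differentials enter or leave coweight $c$. The homology of \eqref{Eq:E1} is listed in the upper half of Table \ref{Table:L}.

For $c\equiv0,3$, consider the exact sequence
$$0\to\coker(\psi^3-1\mid\pi_{s+1,w}kq)\xrightarrow{\ \iota\ }\pi_{s,w}L\to\ker(\psi^3-1\mid\pi_{s,w}kq)\to0.$$
By Proposition \ref{Prop:Degen}(1), the maps $\pi_{s,w}kq_{\ge t}\to\pi_{s,w}kq$ are injective, and every class in $\pi_{s+1,w}kq_t$ is a permanent cycle. Hence a permanent cycle in $\pi_{s,w}L_t$ is represented by an element of the image of $\iota$ exactly when it maps to zero in $\pi_{s,w}kq_t$.

Suppose $c\equiv0$. The graded pieces of the left-hand group are then the groups $\iota(\pi_{s+1,w}kq_t)\subseteq\pi_{s,w}L_t$, modulo the boundaries from coweight $c+1$. By Theorem \ref{Thm:Diff}, these are the entries of the table for $c\equiv0$. Corollary \ref{Cor:KerCoker} gives the right-hand group.

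Suppose $c\equiv3$. Corollary \ref{Cor:KerCoker} gives the left-hand group. The graded pieces of the right-hand group are the images in $\pi_{s,w}kq_t$ of the permanent cycles. By Theorem \ref{Thm:Diff}, these are the entries of the table for $c\equiv3$. \qed

\subsection{Proof of Corollary \ref{Cor:Level}}

Suppose $-1$ is a sum of four squares. Then $8=0$ in $W(F)$, so $\Phi(x,\alpha)_q=((9^q-1)x,0)_q$. Hence every class of $\gr M$ killed by $\Phi$ lifts to $\ker\Phi$. By Corollary \ref{Cor:KerCoker} and Proposition \ref{Prop:Degen}(1), every class of coweight $c\equiv0$ is a permanent cycle for $L$. Theorem \ref{Thm:Diff} gives $E_2=E_\infty$.

Finally, $-1$ is a sum of two squares exactly when $\rho^2=0$ in $\km_2$. In that case $\rho^3=0$ in $K^M_3$, so all the $d_1$-differentials vanish. Otherwise $d_1b_2\ne0$. \qed

\end{document}
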